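\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\sn}{\mathrm{sn}}

\begin{document}

\title{Complete and long-lived coherence oscillations between interacting Bose-Hubbard dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the exchange of one-particle coherence between two coupled Bose-Josephson junctions. In the known protocol, interactions damp this exchange already at the mean-field level. We construct two modes that are free of such damping and reach the maximal amplitude. In both, the mean particle and energy imbalances vanish exactly for every particle number $N$. The first exists at any interaction strength. Where it is linearly stable, its quantum lifetime is of order $\sqrt N$, and at least of order $N$ with squeezing. The second is stable at full amplitude for weakly coupled dimers, throughout the interdimer Rabi regime. The signals are given by elliptic functions, with error bounds for the full many-body dynamics.
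\end{abstract}

\maketitle

\section{Introduction}

Two weakly coupled bosonic Josephson junctions form a small system in which one can ask how heat passes between quantum subsystems \cite{Strzys10,Strzys12,Chianca11}. This Bose-Hubbard double dimer (BHDD) describes atoms in a four-well trap, as well as polaritons with two polarizations in a double well \cite{Khripkov13}. Its slow classical modes carry particles and Josephson excitations, or josons, from one dimer to the other.

Khripkov and Vardi \cite{KV} found that entropy can oscillate by itself. They prepared one dimer in a coherent state and the other in a Fock state of equal energy. In simulations with $N=32$, one-particle purity passed back and forth while the mean imbalances of particles and josons stayed zero. They explained this by the frequency difference between the two fast Bogoliubov modes. With interactions, however, the trajectories in their ensemble acquire different mean-field shifts and the oscillation dies out. They concluded that interactions play the role of a heat bath. Since this damping is classical, increasing $N$ does not remove it.

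Purity oscillations were later found in condensates with gain and loss \cite{Dast16}, and numerically in subsystems of closed four- and six-site lattices \cite{Stysch19}. There they accompany a flow of particles.

In this work we show that the mean-field damping can be eliminated, with the Hamiltonian unchanged, by the choice of preparation. We obtain two modes.
\begin{enumerate}
\item The \emph{beat mode} exists at any interaction strength and any amplitude, and is undamped as $N\to\infty$. Even its individual trajectories carry no particles or energy, and we classify all trajectories with this property. Where the mode is stable we derive its Gaussian envelope on the time scale $\sqrt N$, and show that squeezing extends the lifetime to order $N$.
\item The \emph{counterflow mode} covers the weakly coupled Rabi regime studied in Ref.~\cite{KV}, where a large-amplitude beat mode is unstable. It takes each dimer from complete coherence to complete incoherence and back. It is stable for $0<UN/\omega\le1$, and lasts for a number of cycles of order at least $\min\{\sqrt N,(\Omega/\omega)^{p/2}\}$ for any fixed $p$. Here $U$ is the interaction strength, and $\Omega\gg\omega$ are the intradimer and interdimer couplings.
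\end{enumerate}

Several ingredients are known. The beat mode develops the two-frequency picture of Ref.~\cite{KV}. The elliptic solution of a single dimer is standard \cite{Raghavan99}, as is the reduction of a ring to a dimer on a symmetric subspace \cite{Chechin06,Hummel23}. So are wave packets on stable orbits \cite{Ralston76,Combescure97}, the $\sqrt N$ collapse time of regular motion \cite{Schubert12,Veksler15}, and the use of squeezing against phase diffusion \cite{Jo07}. We derive the long-time estimates that we need.

\section{The double-dimer model}

The Hamiltonian is that of Ref.~\cite{KV},
\begin{equation}
\hat H=\hat H_++\hat H_--\frac\omega2\sum_{l=L,R}\big(\hat a_{+,l}^\dag\hat a_{-,l}+{\rm H.c.}\big),\qquad
\hat H_\sigma=-\frac\Omega2\hat S_{\sigma,x}+U\sum_l\hat n_{\sigma,l}(\hat n_{\sigma,l}-1).
\label{H}
\end{equation}
Here $\sigma=\pm$ labels the dimers, and $\hat{\bf S}_\sigma=\sum_{ll'}\hat a^\dag_{\sigma,l}\bm\tau_{ll'}\hat a_{\sigma,l'}$ with Pauli matrices $\bm\tau$. We take $0<\omega<\Omega$, keep $g=UN>0$ fixed as $N$ grows, and write $u_\omega=g/\omega$. If $\hat N_\sigma$ is the population of dimer $\sigma$, its one-particle purity is
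\begin{equation}
\gamma_\sigma=\frac12\left(1+\frac{|\langle\hat{\bf S}_\sigma\rangle|^2}{\langle\hat N_\sigma\rangle^2}\right)\in\left[\tfrac12,1\right].
\end{equation}
The purity imbalance $\Delta\gamma=\gamma_+-\gamma_-$ thus lies between $-1/2$ and $1/2$. We call a transfer between these extremes complete.

The Hamiltonian commutes with the exchange $X$ of the dimers, the exchange $P$ of $L$ and $R$ in both dimers, and their product $Y=XP$. On Bloch vectors $P$ acts as $R={\rm diag}(1,-1,-1)$.

\section{Coherent states and corrections to the mean field}

A coherent state $|\alpha\rangle$ has all $N$ particles in the normalized orbital
$\alpha=(\alpha_{+L},\alpha_{+R},\alpha_{-L},\alpha_{-R})=(\psi_+,\psi_-)/\sqrt2$.
The classical energy per particle, $h(\alpha)$, is the hopping energy plus $g\sum_i|\alpha_i|^4$. Its flow conserves $n=|\alpha|^2$ and reads
\begin{equation}
i\dot\psi_\sigma=-\frac\Omega2\tau_x\psi_\sigma-\frac\omega2\psi_{-\sigma}+g\,{\rm diag}\big(|\psi_{\sigma L}|^2,|\psi_{\sigma R}|^2\big)\psi_\sigma .
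\label{GP}
\end{equation}
The classical Bloch vectors are ${\bf s}_\sigma=\psi_\sigma^\dag\bm\tau\psi_\sigma=(x_\sigma,y_\sigma,z_\sigma)$. Orbits are understood modulo the global phase of $\alpha$, and observables do not depend on that phase.

To control quantum corrections we use Weyl quantization $\Op$, with $\alpha_i\to\hat a_i/\sqrt N$ and $\hbar\equiv1/N$. Then $\Op\,{\bf s}_\sigma=2\hat{\bf S}_\sigma/N$, and $\hat H$ equals $N\,\Op\,h$ up to a function of the total number operator. On the $N$-particle space $\Op\,n=1+2\hbar$, and polynomial observables are bounded uniformly in $N$.

For $\hbar\le\delta\le1$, say that a smooth function $a$ has \emph{size} $M$ at scale $\delta$ if $|\partial^\beta a|\le C_\beta M\delta^{-|\beta|/2}$ for all multi-indices $\beta$. Constants $C$ never depend on $N$, $t$ or $\delta$. We use three facts.

(Q1) A function of size $M$ has $\|\Op\,a\|\le CM$. This is the Calder\'on-Vaillancourt theorem \cite{Zworski}.

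(Q2) For a polynomial $p$, the Moyal series $\Op\,a\,\Op\,p=\Op\big(ap+\sum_{l\ge1}\hbar^l{\cal D}_l(a,p)\big)$ terminates \cite{Zworski}. Here ${\cal D}_l$ pairs $l$th derivatives of $a$ with derivatives of $p$ in the conjugate variables. Only odd $l$ enter a commutator. Since $h$ is quartic, an observable $a$ obeys exactly
\begin{equation}
i[\hat H,\Op\,a]=\Op\big(\dot a-2i\hbar^2{\cal D}_3(a,h)\big),
\label{Moyal}
\end{equation}
where the dot is the derivative along (\ref{GP}). The last term does not contain $\Omega$.

(Q3) Let polynomials $p_l$ have a compact submanifold $Z\subset\{n=1\}$ as their common zero set, with gradients spanning its normal space. Include $n-1$ among them, and suppose that $\|(\Op\,p_l)\Psi\|=O(\sqrt\hbar)$. If $a$ has size 1 and is constant on $Z$, then
\begin{equation}
\|(\Op\,a-a|_Z)\Psi\|=O\big(\sqrt{\hbar/\delta}\big).
\label{loc}
\end{equation}
Indeed, $a-a|_Z=\sum_lb_lp_l$ with $b_l$ of size $\delta^{-1/2}$. Near $Z$ this is Taylor's formula, and away from $Z$ one takes $b_l=(a-a|_Z)p_l/\sum_kp_k^2$. Equation (\ref{loc}) then follows from (Q1) and (Q2). For a coherent state $|\alpha^0\rangle$ we use the real and imaginary parts of $\bar\alpha_i\alpha_k-\bar\alpha^0_i\alpha^0_k$, which have variance $O(\hbar)$. Thus $a|_Z=a(\alpha^0)$.

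These facts give the familiar mean-field bound for any polynomial observable $F$ and any coherent initial state,
\begin{equation}
|\langle\Op\,F\rangle_t-F(\alpha(t))|\le Ce^{Ct}/\sqrt N .
\label{MF}
\end{equation}
To see it, cut $F$ off near $n=1$ and compose it with the flow. The result has size 1 at scale $\delta=e^{-Ct}$, and Eqs.~(\ref{Moyal}) and (\ref{loc}) give errors $O(t\hbar^2\delta^{-3/2})$ and $O(\sqrt{\hbar/\delta})$. For stable orbits we will go far beyond the logarithmic times allowed by (\ref{MF}).

\section{Nonlinear Josephson modes}

\subsection{Orbits without particle or energy transfer}

The subspaces $\psi_+=\pm\psi_-$ and $\psi_+=\pm\tau_x\psi_-$ are invariant under (\ref{GP}). On each of them the dimers have equal populations and energies, and ${\bf s}={\bf s}_-$ obeys the single-dimer equation
\begin{equation}
\dot{\bf s}=(-J,0,gz)\times{\bf s},
\label{dimer}
\end{equation}
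with $J=\Omega$ and $J=\Omega\pm\omega$, respectively. We call $\psi_+=\psi_-$ the in-phase subspace and $\psi_+=\tau_x\psi_-$ the antiphase subspace. They are the fixed spaces of $X$ and $Y$.

There are no other candidates. \emph{If the dimers have equal populations and energies along a whole trajectory, then either it lies in one of these four subspaces or both Bloch vectors are constant.}

To prove this, put $c=\psi_+^\dag\psi_-$ and $w=\psi_+^\dag\tau_z\psi_-$. For $|\psi_\pm|\equiv1$, Eq.~(\ref{GP}) gives ${\rm Im}\,c=0$ and $\dot c=\frac{ig}2(z_+-z_-)w$. Hence $(z_+-z_-){\rm Re}\,w=0$. Multiplying by $c$ and using ${\rm Re}(\bar cw)=(z_++z_-)/2$, we get $z_+^2=z_-^2$. Equal energies then give $x_+=x_-$. By analyticity in time, $y_+=\pm y_-$ and $z_+=\pm z_-$ with fixed, independent signs. We also have
\begin{equation}
\dot{\bf s}_++\dot{\bf s}_-=\sum_\sigma(-\Omega,0,gz_\sigma)\times{\bf s}_\sigma .
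\label{sum}
\end{equation}
If both signs are positive, reality of $c$ gives $\psi_+=\pm\psi_-$. If both are negative, then $\psi_+=e^{i\beta}\tau_x\psi_-$ and $c=e^{-i\beta}x_-$. Hence $e^{i\beta}=\pm1$ unless $x_-\equiv0$, in which case (\ref{sum}) gives $y_-z_-\equiv0$ and the vectors are constant. If the signs differ, (\ref{sum}) shows that the two components common to ${\bf s}_\pm$ are constant, and so is the third. This completes the proof.

Start (\ref{dimer}) at ${\bf s}=(\cos\varphi,\sin\varphi,0)$, with $0<\varphi<\pi$ and $J+g\cos\varphi>0$. Energy conservation gives $x=\cos\varphi+gz^2/2J$, so that
$\dot z^2=J^2\sin^2\varphi-J(J+g\cos\varphi)z^2-g^2z^4/4$. The solution ${\bf s}_J(t)$ has components
\begin{equation}
y_J=\sin\varphi\,\frac{\cn(\kappa t|m)}{\dn^2(\kappa t|m)},\qquad
z_J=-\frac{J\sin\varphi}\kappa\,\frac{\sn(\kappa t|m)}{\dn(\kappa t|m)},
\label{ell}
\end{equation}
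\begin{equation}
\kappa^2=J|J+ge^{i\varphi}|,\qquad m=\sin^2\!\big[\tfrac12\arg(J+ge^{i\varphi})\big],\qquad
\lambda_J=\frac{\pi\kappa}{2{\sf K}(m)} .
\label{freq}
\end{equation}
Here $\lambda_J$ is the angular frequency and ${\sf K}$ is the complete elliptic integral. For $\varphi\le\pi/2$, these formulas show that $\lambda_J$ increases strictly with $J$ and that $\partial_\varphi\lambda_J<0$.

\subsection{Stability}
\label{stab}

Write $\alpha=(d,f)$, with $d$ in the in-phase or antiphase subspace and $f$ orthogonal to it. After half a period the orbit reaches its image under $P$, up to a global phase. Following the linearized flow for this time, and undoing $P$ and the phase, defines a real symplectic $4\times4$ map on $f$. We call the orbit \emph{stable} if this map has four distinct eigenvalues on the unit circle.

Stability persists under small changes of the orbit and of the parameters. The map then preserves a positive quadratic form, which can be chosen to vary smoothly with the orbit. Transporting it along each orbit gives a smooth positive form $q(d,f)$, quadratic in $f$, that is conserved by the linearized flow. Since $h$ is even in $f$,
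\begin{equation}
\dot q=O(|f|^4).
\label{q}
\end{equation}
We establish stability in three regimes.

\emph{(a) Any interaction, small amplitude.} The Bogoliubov frequencies $\tilde\omega,\tilde\Omega,\tilde\Omega'$ are the values of $\sqrt{J(J+g)}$ at $J=\omega,\Omega,\Omega+\omega$ \cite{Strzys10}. Put $\omega_\nu=\tilde\Omega'-\tilde\Omega$. As $\varphi\to0$ the eigenvalues tend to $e^{\pm i\pi\tilde\omega/\lambda}$ and $e^{\pm i\pi\omega_\nu/\lambda}$, where $\lambda=\tilde\Omega$ for the in-phase orbit and $\lambda=\tilde\Omega'$ for the antiphase orbit. Strict concavity of $\sqrt{J(J+g)}$ gives $0<\omega_\nu<\tilde\omega<\tilde\Omega$. Both orbits are therefore stable in a range $0<\varphi<\varphi_0$ that is independent of $N$.

\emph{(b) Rabi regime, $\Omega\to\infty$ at fixed $g,\omega$.} Introduce even and odd amplitudes $e_\sigma,o_\sigma=(\alpha_{\sigma L}\pm\alpha_{\sigma R})/\sqrt2$ and the joson fraction $\nu=\sum_\sigma|o_\sigma|^2$. The fast term of $h$ is $\Omega(\nu-n/2)$. Averaging over its flow gives, in the rotating frame,
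\begin{equation}
i\dot e_\sigma=-\frac\omega2e_{-\sigma}+g\big(|e_\sigma|^2+2|o_\sigma|^2\big)e_\sigma,
\label{avg}
\end{equation}
and the same equation with $e\leftrightarrow o$. The unit Bloch vectors ${\bf j}$ of $(e_+,e_-)$ and ${\bf k}$ of $(o_+,o_-)$ obey
\begin{equation}
\frac{d{\bf j}}{dt}=\big(-\omega,0,g[(1-\nu)j_z+2\nu k_z]\big)\times{\bf j},\qquad
\frac{d{\bf k}}{dt}=\big(-\omega,0,g[\nu k_z+2(1-\nu)j_z]\big)\times{\bf k}.
\label{tops}
\end{equation}
The in-phase and antiphase orbits become the equilibria ${\bf j}=\pm{\bf k}=\hat{\bf x}$, with $\nu=\sin^2(\varphi/2)$. Linearization gives squared frequencies $\mu^2=\omega(\omega+g\ell)$, where
\begin{equation}
2\ell=1\pm\sqrt{1+3\sin^2\varphi}\quad\text{(in phase)},\qquad
2\ell=\cos\varphi\pm\sqrt{1-4\sin^2\varphi}\quad\text{(antiphase)}.
\label{ells}
\end{equation}
The first pair describes the particle and joson modes of Refs.~\cite{Strzys10,Strzys12}. The half-period eigenvalues are $1\pm i\pi\mu/\Omega+O(\Omega^{-2})$. For distinct positive $\mu^2$, symplecticity keeps them on the unit circle.

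For $u_\omega<2$ and large $\Omega$, the in-phase orbit is thus stable. The antiphase orbit is stable for $\varphi<\pi/6$, but \emph{unstable} for $\pi/6<\varphi\le\pi/2$.

\emph{(c) Josephson regime, $g\to\infty$ at fixed $\Omega,\omega$.} Here $|\alpha_i|^2=1/4+O(g^{-1/2})$. After rescaling time and the population deviations, (\ref{GP}) is a regular perturbation of the equations
$\ddot\phi_i=-\frac g2\sum_kJ_{ik}\sin(\phi_i-\phi_k)$ for the site phases, with bond couplings $J_{ik}=\Omega$ or $\omega$. On either orbit the intradimer phase $\phi$ is a pendulum of amplitude $\varphi$, which we take to be at most $\pi/2$. In the time unit $(gJ)^{-1/2}$, and with $r=\omega/\Omega$, the $P$-even and $P$-odd transverse perturbations obey
\begin{align}
\ddot\xi+r\xi&=0, & \ddot\eta+(r+\cos\phi)\eta&=0 &&\text{(in phase)},\label{in}\\
\ddot\xi+b\cos\phi\,\xi&=0, & \ddot\eta+(1-b)\cos\phi\,\eta&=0 &&\text{(antiphase)},\label{anti}
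\end{align}
where $b=r/(1+r)$. We have $\cos\phi=1-2m\,\sn^2$ with $m=\sin^2(\varphi/2)$. The Lam\'e operator $-\partial_t^2+2m\,\sn^2$ has the bands $[m,1]$ and $[1+m,\infty)$ \cite{Magnus}. Hence the eigenvalues for (\ref{in}) lie on the unit circle when $r>m$.

For (\ref{anti}) they are nonreal whenever $0<b<1$. Otherwise some real solution would be multiplied by a real factor over the half period $T/2$. It must have a zero $t_0$, since a positive concave function on the line is constant. It then also vanishes at $t_0+T/2$. By Sturm comparison, the equation with $b=1$ would have a solution with two zeros less than $T/2$ apart.

But the solutions for $b=1$ are multiples of $\dot\phi$ and of $\dot\phi\,(v-{\rm const})$, where $v=\partial_E\phi/\dot\phi$ and $E$ is the pendulum energy. One has $\dot v=\dot\phi^{-2}$ and $v(t+T/2)=v(t)-T'(E)/2<v(t)$. Their zeros are therefore at least $T/2$ apart, a contradiction.

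Finally, the eigenvalues coincide only at isolated values of $r$. The traces of the two $2\times2$ blocks are nonconstant entire functions of $r$ or $b$, so it suffices that they are not identical. For (\ref{in}) they differ in the Lam\'e gap. For (\ref{anti}) the first exceeds 2 for all $b<0$, while the second passes through further stability bands there. Thus both orbits are stable at large $g$ if $\omega/\Omega>\sin^2(\varphi/2)$, apart from isolated ratios. This includes the full amplitude $\varphi=\pi/2$ for $1/2<\omega/\Omega<1$.

\subsection{The counterflow orbit}

In regime (b) we need a stable substitute for the antiphase orbit at full amplitude. At $\nu=1/2$, Eq.~(\ref{avg}) preserves the relation $o_\sigma=e_{-\sigma}$. Even and odd particles then flow in opposite directions, with ${\bf k}=R{\bf j}$ and
\begin{equation}
\frac{d{\bf j}}{dt}={\bf B}\times{\bf j},\qquad{\bf B}=(-\omega,0,-gj_z/2).
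\end{equation}
We start at $\alpha_*=\frac12(1,-i,1,i)$, where ${\bf j}=\hat{\bf y}$. Equation (\ref{ell}), with $J\to\omega$, $g\to-g/2$ and $\varphi=\pi/2$, gives
\begin{equation}
j_y(t)=\frac{\cn(\kappa_*t|m_*)}{\dn^2(\kappa_*t|m_*)},\qquad
\kappa_*=\omega\Big(1+\frac{u_\omega^2}4\Big)^{1/4},\qquad
m_*=\frac12\Big(1-\frac{\omega^2}{\kappa_*^2}\Big).
\label{jy}
\end{equation}
In the laboratory frame, $y_\sigma+iz_\sigma=4i\bar e_\sigma o_\sigma$, so that
\begin{equation}
x_\sigma=\sigma j_z,\qquad y_\sigma+iz_\sigma=(-\sigma j_y+ij_x)e^{-i\Omega t}.
\label{lab}
\end{equation}

We now prove that this orbit of (\ref{tops}) is linearly stable for $0<u_\omega\le1$. The transverse deviation $\bm\Delta={\bf j}-R{\bf k}$ obeys, to first order,
\begin{equation}
\dot{\bm\Delta}={\bf B}\times\bm\Delta+\tfrac32g\,\Delta_z\,\hat{\bf z}\times{\bf j}.
\end{equation}
Put $(j_y,j_z)=\varrho(\cos\beta,\sin\beta)$. Since $j_x=-u_\omega j_z^2/4$, we have $\varrho>0$. Expand $\bm\Delta=\xi{\bf u}_1+\eta{\bf u}_2$ in the frame ${\bf u}_1=(\hat{\bf x}-j_x{\bf j})/\varrho$, ${\bf u}_2={\bf j}\times{\bf u}_1$. Relative to this frame, precession about ${\bf B}$ is a rotation at the rate ${\bf B}\cdot({\bf j}-j_x\hat{\bf x})/\varrho^2=-\frac g2\sin^2\beta$. Also $\Delta_z=-(j_x\xi\sin\beta+\eta\cos\beta)$. Hence $\dot\xi=\partial_\eta{\cal Q}$ and $\dot\eta=-\partial_\xi{\cal Q}$, with
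\begin{equation}
{\cal Q}=\frac g4\big[(\xi^2+\eta^2)\sin^2\beta+3(j_x\xi\sin\beta+\eta\cos\beta)^2\big].
\end{equation}
By the Cauchy-Schwarz inequality, the angle $\vartheta=\arg(\xi+i\sqrt3\eta)$ satisfies
\begin{equation}
0\le-\dot\vartheta=\frac{2\sqrt3\,{\cal Q}}{\xi^2+3\eta^2}\le\frac{\sqrt3}2g(1+3j_x^2).
\end{equation}
The first inequality is strict when $j_z\ne0$.

On the orbit, $dj_z/dt=-\omega j_y$ and $d^2j_z/dt^2=-\omega^2j_z-g^2j_z^3/8$. The half period is therefore at most $\pi/\omega$. Multiplying the second equation by $j_z$ and averaging over time gives $\overline{j_z^2}\le\overline{j_y^2}$. Hence $\overline{j_z^2}\le1/2$ and $\overline{j_x^2}\le u_\omega^2/32$. During half a period every solution thus turns through a positive angle of at most
\begin{equation}
\pi\frac{\sqrt3}2u_\omega\Big(1+\frac{3u_\omega^2}{32}\Big)<0.95\,\pi .
\label{angle}
\end{equation}
After this time the orbit and the frame have reached their images under $X$, which acts as $({\bf j},{\bf k})\to(R{\bf j},R{\bf k})$. By (\ref{angle}), the half-period map followed by $X$ has no real transverse eigenvector. It preserves area, so its eigenvalues are nonreal and of unit modulus.

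\subsection{Finite intradimer coupling}
\label{finite}

Next we remove the averaging approximation. Fix $0<u_\omega\le1$ and an integer $p\ge1$, and set $\omega=1$. We use the one-frequency averaging theorem \cite{AKN}. After $p$ steps it gives a canonical map $\Theta={\rm id}+O(\Omega^{-1})$ such that
\begin{equation}
h\circ\Theta=\Omega(\nu-n/2)+h_p+O(\Omega^{-p}),
\label{nf}
\end{equation}
where $h_p$ conserves $\nu$, is a polynomial in $1/\Omega$, and generates (\ref{avg}) at $1/\Omega=0$. The estimates hold with all derivatives on compact sets. The construction respects $X$ and the global phase symmetry.

The flow of $h_p$ reduces to the variables $({\bf j},{\bf k})$ and conserves $I=(n,\nu,h_p)$. The transverse eigenvalues found above differ from 1. By the implicit function theorem, applied to the half-period return map on a level set of $I$, the counterflow orbit continues smoothly in $I$ and $1/\Omega$. Its transverse eigenvalues remain nonreal and of unit modulus.

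Let $I_0$ be the unperturbed value of $I$. Near this family choose coordinates $(I,\theta_1,\zeta)$, with $\zeta\in\mathbb R^2$ vanishing on the orbits and $\theta_1$ advancing uniformly along them. As in Sec.~\ref{stab}, there is a positive quadratic form $q$ in $\zeta$ conserved by the linearized flow, so $\dot q=O(|\zeta|^3)$. Put $G=q+|I-I_0|^2$.

As the fast angle take $-\arg(\bar e_+o_-+\bar e_-o_+)$. On the orbit $I=I_0$ its rate is $\Omega$ plus an $O(\Omega^{-1})$ function of $\theta_1$. Subtracting a periodic primitive yields an angle $\theta_2$ with constant rate $\lambda_2=\Omega+O(\Omega^{-1})$.

Now map these functions back with $\Theta$ and restore the remainder in (\ref{nf}). The zero set of $G$ is a torus ${\cal T}$, and $G$ is comparable to the squared distance $\varsigma^2$ from it. Along the exact flow (\ref{GP}),
\begin{equation}
\dot G=O(\varsigma^3)+\epsilon\,O(\varsigma),\qquad
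\dot\theta=\lambda+O(\varsigma)+\epsilon\,O(1),\qquad\epsilon=\Omega^{-p},
\label{tube}
\end{equation}
with $\theta=(\theta_1,\theta_2)$ and a constant vector $\lambda$. Here $O(\varsigma^l)$ denotes a smooth function vanishing to order $l$ on ${\cal T}$, with derivatives bounded uniformly in $\Omega$. The uniformity holds because the fast flow only shifts $\theta_2$. We pick a point $\alpha_*'\in{\cal T}$ within $O(\Omega^{-1})$ of $\alpha_*$.

The same construction applies to the in-phase point ${\bf j}={\bf k}=\hat{\bf x}$, with $I=(n,\nu)$ and the single angle $\theta_2$. This point is an equilibrium of $h_p$ by $X$ symmetry, and it is stable by (\ref{ells}). Its fast frequency is $\Omega+\frac g2(1-2\nu)+O(\Omega^{-1})$. Since $g\ne0$, we can choose $\nu=1/2+O(\Omega^{-1})$ so that this frequency equals $\lambda_2$ \emph{exactly}. The resulting circle satisfies (\ref{tube}) and lies in the in-phase subspace. It passes through a point ${\bf s}=(\cos\varphi',\sin\varphi',0)$ with $\varphi'=\pi/2+O(\Omega^{-1})$.

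\section{Entropy gradient preparations}

Let $\rho_X$ and $\rho_Y$ be any $N$-particle density operators invariant under $X$ and $Y$, respectively. We prepare
\begin{equation}
\rho=\tfrac12(\rho_X+\rho_Y).
\label{rho}
\end{equation}
Each part keeps its symmetry in time, and both symmetries interchange $(\hat N_+,\hat H_+)$ with $(\hat N_-,\hat H_-)$. \emph{The two dimers therefore have the same joint distribution of particle number and energy, for all $N$, $U$ and $t$.} In particular $\langle\hat N_\sigma\rangle=N/2$. If half the coupling energy is assigned to each dimer, their mean energies are also exactly constant.

The purities are not tied in this way, because $X$ and $Y$ act differently on Bloch vectors. Define ${\bf v}_{X,Y}(t)=(2/N)\,{\rm Tr}[\rho_{X,Y}(t)\hat{\bf S}_-]$. The mean Bloch vectors of dimers $-$ and $+$ are $({\bf v}_X+{\bf v}_Y)/2$ and $({\bf v}_X+R{\bf v}_Y)/2$. Hence, exactly,
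\begin{equation}
\Delta\gamma=-\tfrac12\big(v_{X,y}v_{Y,y}+v_{X,z}v_{Y,z}\big).
\label{exact}
\end{equation}

For the \emph{beat preparation}, $\rho_X$ and $\rho_Y$ are the coherent states with orbitals
\begin{equation}
\alpha_X(\varphi)=\tfrac12(1,e^{i\varphi},1,e^{i\varphi}),\qquad
\alpha_Y(\varphi)=\tfrac12(e^{i\varphi},1,1,e^{i\varphi}),\qquad0<\varphi\le\pi/2 .
\label{beatprep}
\end{equation}
Initially $\gamma_-=1$ and $\gamma_+=(1+\cos^2\varphi)/2$. These are also the purities of a coherent dimer next to a Fock ring of the same polar angle. We have replaced the ring by two of its points.

For the \emph{counterflow preparation}, $\rho_X$ is the coherent state with orbital $\alpha_X(\varphi')$, and $\rho_Y$ is the equal mixture of $|\alpha_*'\rangle$ and $Y|\alpha_*'\rangle$.

\section{Coherence oscillations}

\subsection{The beat mode}

Equations (\ref{MF}) and (\ref{exact}) give, for every $g$, $\omega$, $\Omega$ and $\varphi$ as above,
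\begin{equation}
\Delta\gamma(t)=-\tfrac12\big[y_\Omega(t)\,y_{\Omega+\omega}(t)+z_\Omega(t)\,z_{\Omega+\omega}(t)\big]+O\big(e^{Ct}/\sqrt N\big),
\label{beat}
\end{equation}
with the periodic functions (\ref{ell}). The limiting signal never decays. By the same bound, the mean squares of $(\hat N_+-\hat N_-)/N$ and $(\hat H_+-\hat H_-)/N$ tend to zero, so there is no macroscopic transfer in individual runs either.

The two orbits slip in phase at the rate $\omega_b=\lambda_{\Omega+\omega}-\lambda_\Omega>0$. Within one fast period of each odd multiple of $\pi/\omega_b$, there is a time at which ${\bf v}_X$ is at its initial value and ${\bf v}_Y$ is within $O(\omega/\Omega)$ of its initial value rotated by $R$. The dimers have then swapped purities. For $\varphi=\pi/2$ the transfer is complete up to $O(\omega/\Omega)$.

The frequency $\omega_b$ tends to $\omega$ in regime (b), whatever the value of $u_\omega$. It thus differs from the interaction-shifted joson frequency reported for the ring preparation \cite{KV}.

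\subsection{The counterflow mode}

Fix $0<u_\omega\le1$ and $p\ge1$. \emph{For all sufficiently large $\Omega/\omega$, all $N$ and all $t\ge0$, the counterflow preparation evolved with the full Hamiltonian (\ref{H}) satisfies}
\begin{equation}
\left|\gamma_\pm(t)-\frac12-\frac18\big[1\mp j_y(\bar ct)\big]^2\right|
\le C\frac\omega\Omega+C\left\{(1+\omega t)^2\left[\frac1N+\Big(\frac\omega\Omega\Big)^p\right]\right\}^{1/4}.
\label{main}
\end{equation}
Here $j_y$ is given by (\ref{jy}), $\bar c=1+O(\omega/\Omega)$ is independent of $N$ and $t$, and $C$ depends only on $u_\omega$ and $p$. To this accuracy $\Delta\gamma=-j_y/2$ is periodic and sweeps the whole interval $[-1/2,1/2]$. Its frequency for $\Omega\to\infty$ is
\begin{equation}
\frac{\pi\kappa_*}{2{\sf K}(m_*)}=\omega\Big[1+\frac3{64}u_\omega^2+O(u_\omega^4)\Big].
\end{equation}

To prove (\ref{main}), set $\omega=1$ and consider a coherent state centered at the point $\theta^0$ of a torus or circle obeying (\ref{tube}). Let $F$ be a polynomial observable and $F_{\cal T}(\theta)$ its restriction to ${\cal T}$. Let $\chi$ be a smooth cutoff equal to 1 near zero. For small $\delta\ge\hbar+\epsilon$, define
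\begin{equation}
a_s=\chi(G/\delta)\,F_{\cal T}(\theta+\lambda s).
\end{equation}
This function has size 1 at scale $\delta$, uniformly in $s$, and on its support $\varsigma=O(\sqrt\delta)$. By (\ref{tube}), $\dot a_s-\partial_sa_s$ has size $\sqrt\delta+\epsilon/\sqrt\delta$. The last term in (\ref{Moyal}) has size $\hbar^2\delta^{-3/2}$. Both sizes are $O(\sqrt\delta)$, so
\begin{equation}
\frac d{ds}\langle\Op\,a_{t-s}\rangle_s=O(\sqrt\delta).
\label{transport}
\end{equation}
At $s=0$, Eq.~(\ref{loc}) gives $\langle\Op\,a_t\rangle_0=F_{\cal T}(\theta^0+\lambda t)+O(\sqrt{\hbar/\delta})$.

For the other end point put $\hat\chi=\Op\,\chi(G/\delta)$. The same size estimates give $\|[\hat H,\hat\chi]\|=O(\sqrt\delta)$. The evolved state $\Psi_t$ therefore obeys $\|(1-\hat\chi)\Psi_t\|=O(\sqrt{\hbar/\delta}+t\sqrt\delta)$. Moreover $\Op\,a_0=(\Op\,F)\hat\chi+O(\sqrt\delta)$ by (Q1) and (Q2). Integrating (\ref{transport}), we find
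\begin{equation}
\langle\Op\,F\rangle_t=F_{\cal T}(\theta^0+\lambda t)+O\big((1+t)\sqrt\delta+\sqrt{\hbar/\delta}\big).
\end{equation}
Choose $\delta=\sqrt{\hbar+\epsilon}/(1+t)$. This is admissible when $(1+t)^2(\hbar+\epsilon)$ is small, and it gives the last term of (\ref{main}). In the remaining cases (\ref{main}) holds trivially for large $C$.

Apply this to the circle and the torus of Sec.~\ref{finite}. For the latter, ${\bf v}_Y$ is the expectation of $\Op({\bf s}_-+R{\bf s}_+)/2$ in the state evolved from $|\alpha_*'\rangle$. The two fast frequencies are equal, so by (\ref{lab}), and within the error in (\ref{main}),
\begin{equation}
{\bf v}_X=(0,\cos\lambda_2t,-\sin\lambda_2t),\qquad{\bf v}_Y=j_y(\bar ct)\,{\bf v}_X .
\end{equation}
The mean Bloch vectors of the dimers thus have lengths $(1\mp j_y)/2$, which proves (\ref{main}).

\subsection{The finite-$N$ envelope}

Write the orbit (\ref{ell}) as ${\bf s}_J(t)=\sum_k{\bf s}_{J,k}e^{ik\lambda_Jt}$. \emph{If it is stable, the corresponding coherent state gives}
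\begin{equation}
{\bf v}(t)=\sum_k{\bf s}_{J,k}\exp\Big[ik\lambda_Jt-\frac{k^2(\partial_\varphi\lambda_J)^2t^2}{2N}\Big]+o(1)
\label{gauss}
\end{equation}
\emph{as $N\to\infty$, uniformly for bounded $t/\sqrt N$.} Here ${\bf v}={\bf v}_X$ for $J=\Omega$ and ${\bf v}={\bf v}_Y$ for $J=\Omega+\omega$.

The $y$ and $z$ components have no $k=0$ term. By (\ref{exact}), the stable beat mode therefore has a collapse time of order exactly $\sqrt N$. Equation (\ref{gauss}) also applies to the in-phase part of the counterflow preparation, where $\partial_\varphi\lambda_\Omega=-g/2+O(\Omega^{-1})$. The time scale $\sqrt N$ in (\ref{main}) is thus sharp.

To derive (\ref{gauss}) we construct approximate ladder operators. By symmetry, each component of ${\bf v}$ is $\langle\Op\,F\rangle$, where $F$ is a component of $({\bf s}_-+{\bf s}_+)/2$ or of $({\bf s}_-+R{\bf s}_+)/2$. This polynomial is even in $f$. Near the orbit, whose energy we call $h_0$, the subspace $f=0$ is filled by periodic orbits of frequency $\lambda(h,n)$. Let $\theta(d)$ be their angle variable, with $\theta=0$ at the initial point. Evenness gives
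\begin{equation}
\dot\theta=\lambda(h,n)+O(|f|^2),\qquad F=\sum_kF_k(h,n)e^{ik\theta}+O(|f|^2).
\end{equation}
Let $\chi_0(h,n)$ be a fixed cutoff equal to 1 near $(h_0,1)$. With $q$ from (\ref{q}), define
\begin{equation}
\chi_\delta=\chi(q/\delta)\chi_0(h,n),\qquad a_k=\chi_\delta F_ke^{ik\theta},\qquad\hat A_k=\Op\,a_k,\qquad\hat D=\Op(h-h_0).
\end{equation}
Then $\dot\chi_\delta$ and $\dot a_k-ik\lambda(h,n)a_k$ have size $\delta$. The constants in all estimates on $a_k$ decrease faster than any power of $k$, so sums over $k$ converge.

For these functions only derivatives in $f$ cost a factor $\delta^{-1/2}$. An odd number of $f$ derivatives of an even polynomial is $O(\sqrt\delta)$ on their support. The $l$th Moyal term with such a polynomial therefore has size $\hbar^l\delta^{-\lfloor l/2\rfloor}$. It follows that all corrections in (Q2) and (\ref{Moyal}) are $O(\hbar)$.

Expand $\lambda(h,n)=\lambda_J+\lambda'(h-h_0)+r_1(h-h_0)^2+r_2(n-1)$, with smooth $r_{1,2}$. Pulling the polynomial factors out to the right gives, on the $N$-particle space,
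\begin{equation}
i[\hat H,\hat A_k]=ik\hat A_k\hat\Lambda+\hat B_k\hat D^2+O(\delta),\qquad\hat\Lambda=\lambda_J+\lambda'\hat D,
\end{equation}
with $\hat B_k$ bounded. Both $\hat D$ and $\hat\Lambda$ commute with $\hat H$. Integrating the time derivative of $e^{i\hat Ht}\hat A_ke^{-i\hat Ht}e^{-ik\hat\Lambda t}$ thus shows that
\begin{equation}
\big\|\big(e^{i\hat Ht}\hat A_ke^{-i\hat Ht}-\hat A_ke^{ik\hat\Lambda t}\big)\Psi\big\|\le C_kt\big(\delta+\|\hat D^2\Psi\|\big).
\end{equation}
Also $\Op\,F\,\Op\,\chi_\delta=\sum_k\hat A_k+O(\delta)$ and $\|[\hat H,\Op\,\chi_\delta]\|=O(\delta)$. Suppose that $\|\hat D^2\Psi\|=O(\hbar)$ and that (Q3) holds with $Z$ contained in the orbit. Then
\begin{equation}
\langle\Op\,F\rangle_t=\sum_k\langle\Psi|\hat A_ke^{ik\hat\Lambda t}|\Psi\rangle+O\big((1+t)\delta+\sqrt{\hbar/\delta}\big).
\label{ladder}
\end{equation}

For the coherent states (\ref{beatprep}), $N\hat D=\hat H_0+\hat W+O(1)$. Here $\hat H_0$ is the hopping energy minus its mean, $\hat W=U\sum_i(\hat n_i-N/4)^2$, and the last term is a constant. Products of $l$ centered one-body sums have norm $O(N^{l/2})$ on a coherent state, so $\|\hat D^2\Psi\|=O(\hbar)$. By (\ref{loc}), applied to $\hat A_k^\dag$, we may replace $\hat A_k$ in (\ref{ladder}) by $F_k(h_0,1)$. With $\delta=\hbar^{1/3}(1+t)^{-2/3}$ the error is $O([(1+t)/N]^{1/3})$.

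It remains to evaluate $\langle e^{i\tau N\hat D}\rangle$ at $\tau=k\lambda't/N=O(N^{-1/2})$. The state $e^{is\hat H_0}\Psi$ is coherent with $|\alpha_i|^2=1/4+O(s)$, so $\|\hat We^{is\hat H_0}\Psi\|\le C(1+Ns^2)$. By Duhamel's formula, dropping $\hat W$ costs $O(|\tau|+N|\tau|^3)=o(1)$. Next, $\hat H_0$ is a sum of $N$ independent one-particle terms, each of variance $J^2\sin^2\varphi/4=(\partial_\varphi h_0)^2$. The central limit theorem and $\lambda'\partial_\varphi h_0=\partial_\varphi\lambda_J$ now give (\ref{gauss}).

\subsection{Squeezed preparations}

The decay in (\ref{gauss}) comes only from the energy width of the coherent states. \emph{Suppose that both orbits are stable. For every tolerance $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all large $N$, some state of the form (\ref{rho}) follows the undamped signal in (\ref{beat}) within $\varepsilon$ for $0\le t\le c_\varepsilon N$.} The two frequencies in this signal are shifted by amounts that vanish as $N\to\infty$.

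To construct $\rho_X$ or $\rho_Y$, compress $\hat H$ to the states with no particles in the $f$ modes. This gives a two-mode Bose-Hubbard Hamiltonian. The coherent state has $\|\hat D\Psi\|\to0$, so the compression has a normalized eigenvector $\Phi_N$ whose energy per particle tends to $h_0$. Shift $h_0$, and the orbit with it, so that the compression of $\hat D$ annihilates $\Phi_N$. The only term of $\hat H$ leading out of the subspace is $\frac U2\sum_l\hat f_l^{\dag2}\hat d_l^2$, which has norm $O(1)$ there. Hence $\|\hat D\Phi_N\|=O(\hbar)$.

Every limit of the Wigner distributions of eigenstates is a flow-invariant probability measure on the energy shell \cite{Zworski}. For the $d$ modes this shell is a single orbit, so the limit is uniform in $\theta$. Take a fixed smooth bump $w(d)$ around the initial point, independent of the global phase, and set
\begin{equation}
\Psi=(\Op\,w)\Phi_N/\|(\Op\,w)\Phi_N\|.
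\end{equation}
The squared denominator tends to $\int w^2d\theta/2\pi>0$. The state $\Psi$ has no $f$ particles, so it has the required symmetry. The two-mode version of (\ref{Moyal}) gives $\|\hat D\Psi\|=O(\hbar)$.

Thus (Q3) holds with $Z$ the whole orbit, defined by $f$, $h-h_0$ and $n-1$, and (\ref{ladder}) applies. Replacing $\hat\Lambda$ there by $\lambda_J$ costs $O(t/N)$. Applying (\ref{loc}) to $a_k(d,f)-a_k(d,0)$ gives
\begin{equation}
\langle\Psi|\hat A_k|\Psi\rangle=F_k(h_0,1)\frac{\int w^2e^{ik\theta}d\theta}{\int w^2d\theta}+o(1)+O\big(\sqrt{\hbar/\delta}\big).
\end{equation}
First take the bump narrow. Then put $\delta=M\hbar$ with $M$ a large constant. Finally restrict $t\le c_\varepsilon N$ with $Mc_\varepsilon$ small. For large $N$ the total error is below $\varepsilon$, as claimed.

\section{Experimental realization}

The coherent preparations need no Fock state. They start from a condensate spread evenly over the four sites, on which a phase pattern is imprinted. For the beat mode, the sign of the intradimer phase $\varphi$ in dimer $+$ is chosen at random in each run, as in (\ref{beatprep}).

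For the counterflow mode, to leading order in $\omega/\Omega$, the patterns are
\begin{equation}
(1,i,1,i),\qquad(1,-i,1,i),\qquad(-1,i,1,i),
\end{equation}
with probabilities $1/2$, $1/4$ and $1/4$. They differ by a $\pi$ shift on one site of dimer $+$. Reaching the longest times in (\ref{main}) also requires the small corrections to $\varphi'$ and $\alpha_*'$ of Sec.~\ref{finite}.

The purity of each dimer follows from its run-averaged fringe visibility and internal population imbalance. Our preparations are mixed states, whereas that of Ref.~\cite{KV} is pure. In both cases the measured loss of coherence is a run-to-run spread of the intradimer phase.

\section{Conclusion}

Interactions in the double dimer need not equilibrate the one-particle entropy on a mean-field time scale. We have constructed coherence oscillations of maximal amplitude, with exactly vanishing mean particle and energy imbalances, that are undamped in the large-$N$ limit at any interaction strength. Where the beat mode is stable, its lifetime is of order $\sqrt N$ for coherent preparations and at least of order $N$ for squeezed ones. For weakly coupled dimers with $0<u_\omega\le1$, the counterflow mode combines complete transfer with stability, as quantified by Eq.~(\ref{main}).

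The symmetry relations hold for every $N$, but the lifetime estimates are asymptotic. We have not evaluated their constants or the smallest admissible $\Omega/\omega$. Outside its stability ranges, the beat mode is guaranteed only for times of order $\ln N$.

\end{document}
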